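\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Small Lyapunov exponents and covariant vectors of a tall breather in the Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the tangent dynamics of a discrete nonlinear Schr\"odinger chain in which a breather of large mass $M$ sits on a fully nonlinear background. Simulations have revealed ten nearly vanishing Lyapunov exponents and a tiny projection of the other covariant vectors on the breather site, but not how these quantities depend on $M$. We prove that the projection is algebraic in $M$, not exponential. For typical initial conditions, no tangent vector has a mean logarithmic weight below $-(2+o(1))\ln M$ on the breather. Every vector with a nonzero exponent has weight $O(M^{-2})$ during a finite fraction of the time, when it follows an explicit law. We also prove an inequality, valid for every invariant measure carrying the breather, which bounds the central exponents in terms of the regularity of the remaining directions. If these are regular, ten exponents are $O(1/M)$, and six are exponentially small. Finally, we construct exact solutions with an exponent asymptotic to an explicit multiple of $1/M$.
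\end{abstract}

\begin{keyword}
Discrete Nonlinear Schr\"odinger Equation \sep Discrete breathers \sep Lyapunov spectrum \sep Covariant Lyapunov vectors \sep Normal forms
\end{keyword}
\end{frontmatter}

\section{Introduction}

A Hamiltonian lattice can be chaotic and yet relax very slowly. In the Fermi-Pasta-Ulam-Tsingou chain at low energy the cause is a nearby integrable model, which slows down all modes together~\cite{BCP}. In lattices that support discrete breathers~\cite{FG} the cause can be local. One site rotates so fast that its neighbours hardly exchange energy with it, while the largest Lyapunov exponent remains of order one~\cite{Mithun}.

The Discrete Nonlinear Schr\"odinger (DNLS) equation is a standard example of the second kind. In Ref.~\cite{ICOPP} the lifetime of a breather on a thermal background was found to grow roughly exponentially with its mass, and an adiabatic invariant was proposed as the explanation. The first orders of this invariant were derived in Ref.~\cite{PPI} for a model with one-way coupling. Rigorous results include the long-time stability of breathers against small perturbations~\cite{Bambusi} and relaxation bounds for a stochastic dynamics on the DNLS microcanonical surface~\cite{AS}. These works do not deal with tangent space. There, analytical results concern linear waves on an empty lattice, for which a tall breather is an almost perfect mirror~\cite{LTK,Fano}.

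The case of a chaotic background was explored numerically by Iubini and Politi~\cite{IP}. They found ten nearly vanishing Lyapunov exponents (LEs), six more than the conservation laws require, and traced them to the splitting of the chain into two halves and a rotator. They also found that the covariant Lyapunov vectors (CLVs) of the other exponents have a very small projection on the breather, which they describe as exponentially small. They left two problems open: to find the order of magnitude of the small LEs, and to give a quantitative theory of the projection. We know of no later estimate of either.

In this paper we address both problems in the limit of large breather mass $M$, without assuming that the background is weak or regular. The small LEs fall into two groups. Provided the fast directions are regular, in a sense defined below, the four exponents due to the splitting are at most of order $1/M$, and the two due to the adiabatic invariant are exponentially small. Some regularity assumption is needed in our argument to reach infinite times, and we have not been able to verify it for typical orbits. Without it we obtain the count of ten at finite times, a bound on the number of regular directions, and exact solutions for which the scale $1/M$ is attained.

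Our two theorems on the CLVs need no such assumption. They show that the weight on the breather is a power of $M$, and that the lowest possible value is $M^{-2+o(1)}$. What is exponentially small is another component, the variation of the adiabatic invariant.

The paper is organized as follows. Sec.~\ref{sec:model} introduces the model and the observables. In Sec.~\ref{sec:dec} we derive a normal form and examine the decoupled limit. Sec.~\ref{sec:le} deals with the small LEs and Sec.~\ref{sec:clv} with the CLVs. Sec.~\ref{sec:disc} collects the conclusions and what remains open.

\section{Model and methods}
\label{sec:model}

The chain has $N=N_-+N_++1$ sites $j=-N_-,\dots,N_+$, with $N_\pm\ge1$ and fixed ends. It obeys
\begin{equation}
i\dot z_j=-2|z_j|^2z_j-z_{j-1}-z_{j+1}.
\end{equation}
The energy and the mass,
\[
\cH=\sum_j\left(|z_j|^4+\bar z_jz_{j+1}+z_j\bar z_{j+1}\right),\qquad \cA=\sum_j|z_j|^2,
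\]
are conserved. We use the bracket $\{f,g\}=i\sum_j(\partial_{z_j}f\,\partial_{\bar z_j}g-\partial_{\bar z_j}f\,\partial_{z_j}g)$, so that $\dot f=\{f,\cH\}$. The breather sits at $j=0$, and we write $z_0=\sqrt I e^{i\theta}$. We work in the region
\[
\Omega_M=\{\,|I-M|\le M/4,\quad |z_j|\le K\ \text{for } j\ne0\,\},
\]
where $K$ is arbitrary but fixed and $M$ is large. Positive constants $C,c$ may change from line to line and never depend on $M$. In Proposition~\ref{p:nf} and Theorem~\ref{t:slave} they depend on $K$ only. Elsewhere they may also depend on $N$ and on the other fixed parameters.

Lyapunov exponents require infinite times, so we need orbits that never leave $\Omega_M$. Let $B=\sum_{j\ne0}|z_j|^2$ be the background mass and fix $b>0$. If $M\le\cA\le M+1$ and $B\le b+1$, then
\[
\cA^2-\cH=2\cA B+O(\sqrt M).
\]
The left side is conserved. Hence an orbit that starts with $M\le\cA\le M+1$ and $B\le b$ has $B\le b+CM^{-1/2}$ for all times. Let $\cS_M$ be the union of these orbits. It lies in $\Omega_M$ for $K=\sqrt{b+1}$, and its normalized Lebesgue measure $\mu_M$ is invariant. Under $\mu_M$ the background has a bounded density, which tends to the uniform one on the ball $B\le b$. Thus every background of mass at most $b$ is allowed. ``Typical'' will refer to $\mu_M$.

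Tangent vectors obey
\begin{equation}
\dot u_j=i\left(4|z_j|^2u_j+2z_j^2\bar u_j+u_{j-1}+u_{j+1}\right).
\label{eq:tan}
\end{equation}
By the Oseledets theorem (see Ref.~\cite{PP}), almost every point of an invariant measure has exponents $\lambda_1\ge\dots\ge\lambda_{2N}$, with $\lambda_m=-\lambda_{2N+1-m}$. The ten central ones are bounded in modulus by $\lambda_{N-4}$, and the six central ones by $\lambda_{N-2}$. A CLV with exponent $\lambda$ is a solution of Eq.~(\ref{eq:tan}) such that $t^{-1}\ln|u|\to\lambda$ for $t\to\pm\infty$, where $|u|^2=\sum_j|u_j|^2$. As in Ref.~\cite{IP}, its projection on the breather is measured by
\begin{equation}
P=\lim_{T\to\infty}\frac1T\int_0^T\ln\frac{|u_0|^2}{|u|^2}\,dt .
\end{equation}
If the limit does not exist, our upper bounds apply to the $\limsup$ and our lower bounds to the $\liminf$. Angular brackets denote averages over the invariant measure.

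\section{The decoupled chain}
\label{sec:dec}

We first measure how well the breather cuts the chain. Let $\cH_\pm$ be the Hamiltonians of the isolated half chains, with variables $z_\pm$, and let $\cH_b=\cH_-+\cH_+$. Then
\[
\cH=I^2+V+\cH_b,\qquad V=\sqrt I(\zeta+\bar\zeta),\qquad \zeta=we^{-i\theta},\qquad w=z_1+z_{-1}.
\]
We also set $D=\partial\cH_b/\partial\bar z_1+\partial\cH_b/\partial\bar z_{-1}$.

Treat $z_j$ and $\bar z_j$ as independent, and consider the complex domains
\[
|I-M|<(1+\rho)M/4,\qquad|\operatorname{Im}\theta|<\rho,\qquad|z_j|,|\bar z_j|<K+\rho\quad(j\neq0).
\]
We write $O_k$ for a holomorphic function bounded by $CM^{-k}$ on such a domain, with $\rho\in(0,1]$ independent of $M$. On a smaller domain, Cauchy's estimate bounds its derivatives in the same way, with an extra factor $1/M$ for each derivative in $I$. It bounds the $\ell^1$ norm of the gradient in $z$, so the constants do not depend on $N$.

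\begin{proposition}\label{p:nf}
For large $M$ there are real analytic canonical coordinates $(J,\vartheta,y)$ on a neighbourhood of $\Omega_M$ in which $\cA=J+A_-+A_+$, with $A_\pm=|y_\pm|^2$, and
\begin{equation}
\cH=J^2+1+E_-(J,y_-)+E_+(J,y_+)+W(J,y)+R(J,\vartheta,y).
\label{eq:nf}
\end{equation}
With $w$ and $D$ now evaluated at $y$,
\begin{equation}
E_\pm=\cH_\pm+O_1,\qquad W=\frac{\Rea(D\bar w)}{4J^2}+O_{5/2},\qquad |R|\le Ce^{-cM},
\label{eq:W}
\end{equation}
all on a complex domain as above. Moreover $I=J+O_{1/2}$, $\theta=\vartheta+O_{3/2}$, $z_\pm=y_\pm+O_{1/2}$ in the $\ell^1$ norm, and
\begin{equation}
z_0=\sqrt Je^{i\vartheta}-\frac{e^{2i\vartheta}\bar w}{2J}+O_{3/2}.
\label{eq:z0}
\end{equation}
Each $E_\pm$ is invariant under phase rotations of $y_\pm$, and $W$ under a common rotation. If $N_-=N_+$, the change of variables commutes with $j\to-j$.
\end{proposition}

The exponential bound on $R$ follows from the method of Neishtadt~\cite{Nei} (see also Ref.~\cite{BGG}). The point that matters below is that the two halves interact only at order $M^{-2}$. This agrees with the transmission coefficient of order $M^{-4}$ known for linear waves~\cite{LTK,Fano}.

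\begin{proof}
Split the bracket into $\{f,g\}_0=\partial_\theta f\partial_Ig-\partial_If\partial_\theta g$ and the background part $\{f,g\}_b$. If $f=O_k$ and $g=O_l$, then $\{f,g\}_b=O_{k+l}$ and $\{f,g\}_0=O_{k+l+1}$. Also $\{\cH_b,g\}=O_l$, because the vector field of $\cH_b$ is bounded in the sup norm. Call a function \emph{separated} if it is a function of $(I,\theta,z_-)$ plus a function of $(I,\theta,z_+)$. The background bracket of two separated functions is separated.

Take $\chi=i(\zeta-\bar\zeta)/(2\sqrt I)=O_{1/2}$ and write $\ad f=\{f,\chi\}$. Since $\ad I^2=-V$, the time-one flow of $\chi$ turns $\cH$ into
\[
I^2+\cH_b+\sum_{n\ge1}\left[\frac{n}{(n+1)!}\ad^nV+\frac1{n!}\ad^n\cH_b\right].
\]
Using $\{\zeta,\bar\zeta\}_b=2i$ and $\{w,\cH_b\}=iD$, one finds
\begin{gather*}
\ad V=2-\frac{\zeta^2+\bar\zeta^2}{2I},\\
S:=\ad\cH_b=\frac{De^{-i\theta}+\bar De^{i\theta}}{2\sqrt I},\qquad
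\{S,\chi\}_0=\frac{\Rea(D\bar w)}{2I^2}.
\end{gather*}
The terms in $|w|^2$ cancel in $\ad V$. The function $S$ is separated, and so is $\{\ad V,\chi\}_b$, which is linear in $w$. Hence $\ad^2V$, $\ad^3V$, $\ad^3\cH_b$ and $\ad^4\cH_b$ are separated up to $O_{5/2}$, and the remaining higher terms are $O_{5/2}$. The new Hamiltonian is
\[
I^2+1+\cH_b+S+s-\frac{\zeta^2+\bar\zeta^2}{4I}+\frac{\Rea(D\bar w)}{4I^2}+O_{5/2},
\]
where $s=O_1$ is separated.

Write it as $I^2+1+\cH_b+Z+h$, where $Z=O_1$ does not depend on $\theta$ and $h=S+O_1$ has zero mean in $\theta$. Let $\chi'=\partial_\theta^{-1}h/(2I)$, with zero mean, and let $\Psi_t$ be its flow. Composition with $\Psi_1$ replaces $h$ by
\begin{equation}
h'=\int_0^1\{\cH_b+Z+th,\chi'\}\circ\Psi_t\,dt .
\label{eq:step}
\end{equation}
We then move the mean of $h'$ into $Z$ and repeat. If $h=O_k$ with $k\ge1/2$, then
\[
h'=\{\cH_b+Z,\chi'\}+\tfrac12\{h,\chi'\}+O_{2k+2},
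\]
and the first term is $O_{k+1}$ with zero mean. For $k=1/2$ the mean of $h'$ is therefore that of the separated function $\frac12\{S,\partial_\theta^{-1}S/(2I)\}_b$, up to $O_{5/2}$. The new $h$ is $O_{3/2}$. One more step changes $Z$ by $O_4$ and leaves $h=O_{5/2}$. At this stage $Z$ has the form required by Eq.~(\ref{eq:W}).

From now on, reduce $\rho$ by $3\delta$ at each step, with $\delta=C_1/M$, and let $|\cdot|$ be the sup norm. We have $|\chi'|\le C|h|/M$. The flow moves points by at most $C|h|/(M\delta)\ll\delta$, and Eq.~(\ref{eq:step}) gives
\[
|h'|\le C|h|\left(\frac1{M\delta}+\frac{|Z|+|h|}{M\delta^2}\right)\le\frac{|h|}4
\]
if $C_1$ is large. So the oscillating part is at least halved at each step. After $cM$ steps $\rho$ has lost at most half of its value, $|h|\le2^{-cM}$, and $Z$ has changed by $O_{5/2}$.

All steps after the first move $I$ and $z$ by a total of $O_{3/2}$, and $\theta$ by $O_{5/2}$. Together with $\ad z_0=-e^{2i\theta}\bar w/(2I)$ and $\ad^2z_0=O_{3/2}$, this gives Eq.~(\ref{eq:z0}) and the other estimates. Every generator shares the symmetries of $\cH$, which gives the remaining claims.
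\end{proof}

We measure tangent vectors in the new coordinates by
\[
\|u\|^2=\delta J^2+\delta\vartheta^2+2|\delta y|^2 .
\]
For fixed $M$ this norm is equivalent to $|u|$, so the LEs are unchanged. The symplectic form is $\omega(u,v)=u\cdot\Sigma v$ with $\Sigma$ orthogonal. The tangent equation reads $\dot u=\mathsf L(t)u$ with $\|\mathsf L\|\le C$, and we call its propagator $\Phi_t$. By Eq.~(\ref{eq:nf}),
\begin{equation}
\delta\dot J=O(e^{-cM})\|u\|,\qquad \delta\dot\vartheta=2\,\delta J+O(M^{-2})\|u\|,
\label{eq:tannf}
\end{equation}
while $\delta y$ obeys the tangent equations of the isolated halves up to $O(M^{-1})\|u\|$. The symmetric part of $\mathsf L$ comes from the shear in Eq.~(\ref{eq:tannf}) and from the term $2z_j^2\bar u_j$. Hence
\begin{equation}
\left|\frac{d}{dt}\ln\|u\|\right|\le\Lambda:=2K^2+1 .
\label{eq:Lambda}
\end{equation}
The original components are $u_\pm=\delta y_\pm+O(M^{-1/2})\|u\|$ and, with $\delta w=\delta y_1+\delta y_{-1}$,
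\begin{multline}
u_0=e^{i\vartheta}\left(\frac{\delta J}{2\sqrt J}+i\sqrt J\,\delta\vartheta\right)-\frac{e^{2i\vartheta}\,\overline{\delta w}}{2J}\\
+O(M^{-1})|\delta\vartheta|+O(M^{-3/2})\|u\| .
\label{eq:u0}
\end{multline}

The counting argument of Ref.~\cite{IP} can now be made precise at finite times. Let $\lambda_m(T)$ be $T^{-1}$ times the logarithm of the $m$th singular value of $\Phi_T$. Let $\lambda_m^\infty$ be the ordered list formed by two zeros and the LEs of the isolated halves, whose state is uniformly distributed on $B\le b$.

\begin{proposition}\label{p:finite}
Let $N_\pm\ge2$. Then $\lambda^\infty_{N-4}=\dots=\lambda^\infty_{N+5}=0$. Under $\mu_M$,
\[
\lim_{T\to\infty}\lim_{M\to\infty}\langle\lambda_m(T)\rangle=\langle\lambda_m^\infty\rangle\quad\text{for all } m,
\]
and the infinite-time exponents satisfy
\[
\sum_{m=N-4}^{N}\langle\lambda_m\rangle\le\sum_{m=1}^{N-5}\left(\langle\lambda_m^\infty\rangle-\langle\lambda_m\rangle\right)+o(1).
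\]
\end{proposition}

\begin{proof}
In each half, the vector fields of the energy and of the mass are almost everywhere independent. They span an isotropic plane with zero exponents. The zero-exponent space is symplectic, so it has dimension at least four. For fixed $T$, $\Phi_T$ converges uniformly to the direct sum of a shear and the propagators of the two halves. The limit $T\to\infty$ follows from the Oseledets theorem and Eq.~(\ref{eq:Lambda}). Finally, subadditivity gives $\sum_{m\le N}\langle\lambda_m\rangle\le\sum_{m\le N}\langle\lambda_m(T)\rangle$.
\end{proof}

So the count of ten can fail at infinite times only if the bulk of the spectrum loses a finite amount. Such a loss cannot be excluded on general grounds, because LEs can jump under arbitrarily small perturbations~\cite{BV}. The next section identifies a quantity that controls it, and gives rates.

\section{Small Lyapunov exponents}
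\label{sec:le}

Eq.~(\ref{eq:nf}) provides two families of $r$ functions $F_i$ that commute with each other:
\begin{align*}
r=5:&\quad (J,\ A_-,\ A_+,\ E_-,\ E_+), &\eps&=M^{-2},\\
r=3:&\quad (J,\ A_-+A_+,\ E_-+E_++W), &\eps&=e^{-cM}.
\end{align*}
In both cases $\{F_i,\cH\}$ and its gradient are $O(\eps)$. Let $X$ be the $2N\times r$ matrix of their Hamiltonian vector fields. Along an orbit,
\begin{equation}
\dot X=\mathsf LX+e,\qquad \|e\|\le C\eps,\qquad X^{\mathsf T}\Sigma X=0,\qquad\|X\|\le C .
\label{eq:X}
\end{equation}
Let $\sigma\le1$ be the smallest singular value of $X$. It is small only where a half chain is close to a stationary state, in which the gradients of its energy and mass are parallel.

For $0\le k<N$, suppose that $k=0$ or $\lambda_k>\lambda_{k+1}$. Let $E^u$, $E^s$ and $E^c$ be the Oseledets spaces of the first $k$, the last $k$ and the remaining exponents. Let $\Pi^u,\Pi^s,\Pi^c$ be the projections of this splitting. We measure the regularity of the first $k$ pairs by
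\begin{equation}
G_k=\int_0^\infty(1+t)\left(\|\Phi_{-t}\Pi^u\|+\|\Phi_t\Pi^s\|\right)dt,\qquad g_k=\frac{1+G_k}{\sigma}.
\end{equation}
The function $G_k$ is finite almost everywhere. It is large where these directions are nearly tangent to the others, or temporarily fail to expand or contract. If $\lambda_k=\lambda_{k+1}$ we set $G_k=\infty$.

\begin{theorem}\label{t:le}
Take either family, with $N\ge r$, and let $\mu$ be any invariant probability measure supported in $\Omega_M$, with $M$ large.

(a) If $k>N-r$, then $g_k\ge c\,\eps^{-1/2}$ almost everywhere.

(b) For every $\Gamma$ with $1\le\Gamma\le\eps^{-1/4}$,
\begin{equation}
\langle\lambda_{N-r+1}\rangle\le C\,\Gamma\sqrt\eps+C\ln(1/\eps)\;\mu(g_{N-r}>\Gamma).
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Write $\gamma=1+G_k$, $g=g_k$ and $\Pi=\Pi^c$. By Eq.~(\ref{eq:Lambda}), $\|\Pi\|\le C\gamma$. For a tangent solution $v$, the vector $p=X^{\mathsf T}\Sigma v$ satisfies
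\begin{equation}
\dot p=e^{\mathsf T}\Sigma v,\qquad\text{so}\qquad|\dot p|\le C\eps\|v\| .
\label{eq:p}
\end{equation}
Integrate this from $-\infty$ if $v\in E^u$, and from $+\infty$ if $v\in E^s$. The result is $\|X^{\mathsf T}\Sigma(1-\Pi)\|\le C\eps\gamma$. The spaces $E^c$ and $E^u\oplus E^s$ are $\omega$-orthogonal, so $\omega(\Pi v,v')=\omega(v,\Pi v')$. Therefore
\begin{equation}
\|(1-\Pi)X\|\le C\eps\gamma .
\label{eq:PiX}
\end{equation}

\emph{Structure of $E^c$.} Assume that $\eps g^2$ is smaller than a suitable constant. Put $Y=\Sigma^{\mathsf T}X(X^{\mathsf T}X)^{-1}$, so that $X^{\mathsf T}\Sigma Y=1$ and $\|Y\|=1/\sigma$. For $\alpha,\beta\in\mathbb R^r$ consider
\[
v=\Pi(X\alpha+Y\beta)\in E^c .
\]
Then $p=(\Pi X)^{\mathsf T}\Sigma(X\alpha+Y\beta)$. Eqs.~(\ref{eq:X}) and (\ref{eq:PiX}) give $|p-\beta|\le C\eps\gamma|\alpha|+C\eps g|\beta|$, hence $|\beta|\le2|p|+C\eps\gamma|\alpha|$. It follows that
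\[
\|v-X\alpha\|\le C\eps\gamma|\alpha|+Cg|\beta|\le Cg|p|+C\eps g^2\sigma|\alpha| .
\]
Since $\sigma|\alpha|\le\|X\alpha\|$, this implies $\sigma|\alpha|\le2\|v\|+Cg|p|$. In particular, $v=0$ forces $\alpha=\beta=0$. Thus $2(N-k)=\dim E^c\ge2r$, which proves (a).

If $k=N-r$, every $v\in E^c$ has the above form. Decompose it as $v=Xq+v_\perp$ with $X^{\mathsf T}v_\perp=0$. Then $\|v_\perp\|\le\|v-X\alpha\|\le Cg|p|+C\eps g^2\|v\|$, and so
\begin{equation}
\|v_\perp\|\le Cg|p|+C\eps g^2|q|,\qquad\|v\|\le C|q|+Cg|p| .
\label{eq:perp}
\end{equation}

\emph{Growth in $E^c$.} Differentiating $v=Xq+v_\perp$ and $X^{\mathsf T}v_\perp=0$ gives
\[
X^{\mathsf T}X\dot q=-X^{\mathsf T}eq+X^{\mathsf T}(\mathsf L+\mathsf L^{\mathsf T})v_\perp+e^{\mathsf T}v_\perp .
\]
As $\eps\le\sigma$, we get $|\dot q|\le C(\eps|q|+\|v_\perp\|)/\sigma$. Wherever $g\le C\Gamma$, the quantity $\eps g^2\le C\sqrt\eps$ is small, and Eqs.~(\ref{eq:p}) and (\ref{eq:perp}) yield
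\[
|\dot q|\le C\Gamma^2|p|+C\eps\Gamma^3|q|,\qquad|\dot p|\le C\eps|q|+C\eps\Gamma|p| .
\]
Set $\mathcal N=|q|+\Gamma\eps^{-1/2}|p|$. Using $\Gamma^2\sqrt\eps\le1$, we obtain
\begin{equation}
\dot{\mathcal N}\le C\Gamma\sqrt\eps\,\mathcal N,\qquad c\|v\|\le\mathcal N\le C\eps^{-3/4}\|v\| .
\label{eq:N}
\end{equation}

Call the time interval $[n,n+1]$ good if $g\le\Gamma$ at time $n$, and bad otherwise. During a unit time, covariance of the splitting and Eq.~(\ref{eq:Lambda}) show that $G_k$ grows by at most a factor $e^{2\Lambda}$. By Eq.~(\ref{eq:X}), $\sigma(n+t)\ge c\sigma(n)-C\eps$ for $0\le t\le1$. So $g\le C\Gamma$ throughout a good interval.

By Eq.~(\ref{eq:N}), over a run of $l$ consecutive good intervals $\ln\|v\|$ increases by at most $C\Gamma\sqrt\eps\,l+C\ln(1/\eps)$. Over a bad interval it increases by at most $\Lambda$. The number of maximal runs is at most one plus the number of bad intervals. By Birkhoff's theorem, the frequency of bad intervals has average $\mu(g>\Gamma)$. The largest exponent in $E^c$ is $\lambda_{N-r+1}$, and (b) follows. On orbits with $G_k=\infty$ all intervals are bad, and the bound is immediate.
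\end{proof}

Part (a) limits the number of regular directions. With $r=5$, it says that $g_k\ge cM$ almost everywhere as soon as $k>N-5$. With $r=3$, it says that $g_k\ge ce^{cM}$ as soon as $k>N-3$. There are thus two distinct thresholds.

Part (b) converts information on the fast directions into bounds on the small exponents. Take $r=5$, with all hypotheses uniform in $M$.
\begin{itemize}
\item If $g_{N-5}$ is bounded, the ten central exponents are $O(1/M)$.
\item If $\mu(g_{N-5}>s)\le Cs^{-\kappa}$ for some $\kappa>0$, then $\langle\lambda_{N-4}\rangle$ is bounded by a negative power of $M$. For $\kappa\ge1$ the choice $\Gamma=M^{1/(1+\kappa)}$ gives $CM^{-\kappa/(1+\kappa)}\ln M$.
\item If $\ln g_{N-5}$ is only uniformly integrable, the choice $\Gamma=\sqrt M$ still gives $\langle\lambda_{N-4}\rangle\to0$.
\end{itemize}
For $r=3$ a much weaker bound is enough. If $\mu(g_{N-3}>s)\le M^Cs^{-\kappa}$, then $\Gamma=\eps^{-1/4}$ gives $\langle\lambda_{N-2}\rangle\le Ce^{-cM}$.

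We now show that the algebraic scale really occurs. Let $N_-=N_+=n$, and let $\Delta$ be the hopping matrix of one half. For large $\nu$, the implicit function theorem gives a stationary state $\varphi e^{i\nu t}$ of that half with
\[
\nu\varphi=2\varphi^3+\Delta\varphi,\qquad\varphi_j=\sqrt{\nu/2}\,\left(1+O(1/\nu)\right).
\]
Its mass $a(\nu)=|\varphi|^2$ has derivative $a'>0$. A perturbation $e^{i\nu t}(p+iq)$, with $p,q\in\mathbb R^n$, obeys
\[
\dot p=L_qq,\qquad\dot q=-L_pp,\qquad L_q=\nu-2\varphi^2-\Delta,\qquad L_p=L_q-4\varphi^2 .
\]
Here $L_q\varphi=0$, $L_q$ is the graph Laplacian of the half chain up to $O(1/\nu)$, and $L_p=-2\nu+O(1)$. So the state has a double zero eigenvalue and $n-1$ real nonzero pairs of size $O(\sqrt\nu)$, as is known near the anticontinuum limit~\cite{PKF}.

\begin{theorem}\label{t:exact}
Fix a large $\nu$. For all large $M$ there is a solution with $z_{-j}=z_j$, periodic up to a global phase, such that $|z_0|^2=M+o(1)$ and $|z_j|=\varphi_j+o(1)$ for $j\ge1$. Its spectrum consists of four zeros, $N-3$ pairs with nonzero limits, and the pair
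\begin{equation}
\lambda=\pm\frac{\varphi_1\sqrt{\nu/a'}+o(1)}{M}.
\label{eq:exact}
\end{equation}
\end{theorem}

Two-frequency DNLS solutions of this general type go back to Johansson and Aubry~\cite{JA}. Our concern is the exponent.

\begin{proof}
First drop $R$ and set $J=M$. In the frame rotating at frequency $\nu$, the background Hamiltonian is $\mathcal K=E_-+E_++W-\nu(A_-+A_+)$. On the symmetric subspace, the critical circle through $\varphi$ is nondegenerate for $M=\infty$. Hence $\mathcal K$ has a symmetric critical point $y_\pm=y^*=\varphi+O(1/M)$.

Perturbations split into even and odd ones. For odd ones, write $\delta y_\pm=\pm(p+iq)$ and $v=(p,q)$. The quadratic part of $\mathcal K$ is $-2v\cdot\mathsf Sv$, where $\mathsf S=\operatorname{diag}(L_p,L_q)+O(1/M)$ is symmetric. The equation of motion is $\dot v=\Sigma_0\mathsf Sv$, with $\Sigma_0(p,q)=(q,-p)$.

The curve $y_\pm=e^{\pm i\psi}y^*$ has tangent $v_0=(0,\varphi)+O(1/M)$. Along it $\mathcal K-W$ is constant and $D=\nu w+O(1/M)$, so
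\[
W=\nu\varphi_1^2M^{-2}\cos^2\psi+O(M^{-5/2}).
\]
Since $\mathcal K-W$ is invariant under this rotation and its gradient at $y^*$ is $O(M^{-2})$, we find
\[
\mathsf Sv_0=O(M^{-2}),\qquad v_0\cdot\mathsf Sv_0=\frac{\nu\varphi_1^2}{2M^2}+O(M^{-5/2}).
\]

Exactly two odd eigenvalues $\lambda$ tend to zero. Write an eigenvector as $v_0+v'$ with $v'\perp v_0$, so that $\mathsf S(v_0+v')=-\lambda\Sigma_0(v_0+v')$. The component orthogonal to $v_0$ gives $v'=-\lambda(L_p^{-1}\varphi,0)+o(\lambda)+O(M^{-2})$. The component along $v_0$ then gives
\[
v_0\cdot\mathsf Sv_0=-\lambda^2\left(\varphi\cdot L_p^{-1}\varphi+o(1)\right)+o(M^{-2}).
\]
Differentiating the stationary equation yields $L_p\partial_\nu\varphi=-\varphi$, hence $\varphi\cdot L_p^{-1}\varphi=-a'/2$. This proves Eq.~(\ref{eq:exact}) for $R=0$. The even sector has four zeros, and each sector has $n-1$ pairs with nonzero limits.

Now restore $R$. In the symmetric subspace, fix $\cA$, remove the global phase and fix $\cH$. The orbit just found is a fixed point of a Poincar\'e map with return time $T\sim\pi/M$. Its multipliers are $e^{\pm sT}$, where $s$ runs over the nonzero even eigenvalues. They are at distance at least $c/M$ from $1$. The derivatives of the map, and the inverse of its linearization minus the identity, are bounded by powers of $M$. The term $R$ changes the map by $O(e^{-cM})$ in the $C^1$ norm. By the implicit function theorem the fixed point persists at an exponentially small distance. The monodromy matrix, and hence its eigenvalues, change by exponentially small amounts. The four zeros persist by symmetry.
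\end{proof}

In this example the halves are stationary, so each has one neutral pair instead of two. The relevant family is $(J,A_-,A_+)$ with $\eps=M^{-2}$. The proof of Theorem~\ref{t:le} applies to it unchanged, and Eq.~(\ref{eq:exact}) attains the resulting bound of order $\sqrt\eps$.

\section{Covariant vectors}
\label{sec:clv}

We turn to the projection on the breather site. For a CLV with exponent $\lambda\ne0$ define the memory
\[
\tau(t)=\int_0^\infty(1+s)\,\frac{\|u(t-s\operatorname{sign}\lambda)\|}{\|u(t)\|}\,ds .
\]
If the vector belongs to one of the first $k$ pairs, then $\tau\le G_k$.

\begin{theorem}\label{t:slave}
Consider an orbit that stays in $\Omega_M$, with $M$ large, and a CLV with exponent $\lambda\ne0$.

(a) At every time at which $\tau\le2\sqrt M$,
\begin{equation}
\left|u_0+\frac{\bar u_1+\bar u_{-1}}{2\bar z_0^{\,2}}\right|\le C\tau M^{-3/2}|u|,\qquad|\delta J|\le Ce^{-cM}|u| .
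\label{eq:slave}
\end{equation}

(b) These times have lower density $f\ge(|\lambda|-M^{-1/4})/\Lambda$, and
\begin{equation}
P\le-2f\ln M+C\le-\frac{2|\lambda|}{\Lambda}\ln M+C .
\label{eq:upper}
\end{equation}
The constants do not depend on $N$.
\end{theorem}

\begin{proof}
Take $\lambda>0$; the other case is symmetric in time. Since $u\to0$ for $t\to-\infty$, we can integrate Eq.~(\ref{eq:tannf}) from $-\infty$. This gives
\[
|\delta J(t)|+\int_{-\infty}^t|\delta J|\,ds\le Ce^{-cM}\tau\|u(t)\|,\qquad|\delta\vartheta(t)|\le CM^{-2}\tau\|u(t)\| .
\]
Insert these bounds in Eq.~(\ref{eq:u0}), and note that $\tau\ge c$ by Eq.~(\ref{eq:Lambda}). If $\tau\le2\sqrt M$ we get $|u_0|\le C\|u\|/M$, so that $|u|$ and $\|u\|$ are comparable. Replacing $e^{2i\vartheta}/J$ by $1/\bar z_0^{\,2}$, and $\delta w$ by $u_1+u_{-1}$, costs $O(M^{-3/2})|u|$. This proves (a).

For (b) we use the record-time argument of Pliss~\cite{Pliss}. Let $\kappa=M^{-1/4}$ and assume $\lambda>\kappa$, since otherwise the bound on $f$ is trivial. The running maximum
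\[
m(t)=\sup_{s\le t}\,(\ln\|u(s)\|-\kappa s)
\]
is finite, and $m(t)/t\to\lambda-\kappa$. It grows at rate at most $\Lambda$, and only at times $t$ at which the supremum is attained at $s=t$. These times therefore have lower density at least $(\lambda-\kappa)/\Lambda$. At each of them $\|u(t-s)\|\le e^{-\kappa s}\|u(t)\|$, so $\tau\le\kappa^{-1}+\kappa^{-2}\le2\sqrt M$. Eq.~(\ref{eq:upper}) follows, because $|u_0|\le C|u|/M$ when (a) applies and $|u_0|\le|u|$ always.
\end{proof}

According to Eq.~(\ref{eq:slave}), the breather component is the phase conjugate of the neighbouring ones, divided by $2|z_0|^2$. It is the counterpart, on an arbitrary background, of the closed channel of linear scattering theory~\cite{Fano}. Eq.~(\ref{eq:upper}) can also be read backwards:
\[
|\lambda|\le\frac{\Lambda\,(|P|+C)}{2\ln M}.
\]
So a CLV that stays localized on the breather, with $P=O(1)$, has an exponent that vanishes for $M\to\infty$.

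Eq.~(\ref{eq:slave}) does not yet exclude a much smaller projection, since $u_1+u_{-1}$ might itself be tiny. For the odd perturbations of Theorem~\ref{t:exact} one even has $u_0\equiv0$. The next result shows that this is exceptional.

\begin{theorem}\label{t:lower}
Fix $N$, $b$ and $\eta>0$. With $\mu_M$-probability tending to one as $M\to\infty$, every nonzero solution of Eq.~(\ref{eq:tan}) satisfies
\[
P\ge-(2+\eta)\ln M .
\]
\end{theorem}

We use two classical inequalities. The first is the minimum modulus theorem~\cite[Ch.~I, Thm.~11]{Levin}. Let $F$ be holomorphic for $|t|\le2e\varrho$, with $F(0)=1$ and maximum modulus $F_{\max}$, and let $0<\xi\le1$. Then $\ln|F|\ge-(2+\ln\frac{3e}{2\xi})\ln F_{\max}$ on $|t|\le\varrho$, outside discs whose radii sum to at most $4\xi\varrho$. The second is the Remez inequality of Ref.~\cite{BG}. For a polynomial $Q$ of degree $k$, a convex body $U\subset\mathbb R^d$ and a measurable $U'\subset U$, one has $\sup_U|Q|\le(4d|U|/|U'|)^k\sup_{U'}|Q|$.

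\begin{proof}
Write $\ell(t)=-\ln(|u_0|^2/|u|^2)\ge0$.

\emph{Step 1: nondegeneracy.} Consider two linear problems with an output:
\begin{itemize}
\item[(i)] the tangent equations of the isolated halves, with output $u_1+u_{-1}$;
\item[(ii)] Eq.~(\ref{eq:tan}), with output $u_0$.
\end{itemize}
For each we exhibit an orbit along which the output vanishes identically only if $u=0$. Take a stationary state of large frequency $\nu$, with amplitudes $\sqrt{\nu/2}\,(1+O(1/\nu))$ for $j<0$. On the other sites the amplitudes are zero in case (i) and $O(\nu^{-1/2})$ in case (ii). Both states exist by the implicit function theorem.

If the output vanishes, then in both cases $u_1+u_{-1}\equiv0$, and each half obeys its own tangent equations with a fixed end at $j=0$. In the rotating frame these have constant coefficients. Their eigenvalues are $O(\sqrt\nu)$ on the left and have modulus $\nu+O(1)$ on the right. The two spectra are disjoint, so $u_1\equiv u_{-1}\equiv0$. The equations then give $u_{\pm2}\equiv0$, and so on.

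The time derivatives of the output at $t=0$ are linear in $u(0)$, with coefficients that are polynomials in the initial condition. At the state just described, finitely many of them determine $u(0)$. So some maximal minor of the coefficient matrix is a nonzero polynomial. In case (i) we conclude that, for almost every background, no nonzero solution has vanishing output. In case (ii), Cramer's rule gives a polynomial $Q\not\equiv0$ and an integer $k_0$, both independent of $M$, such that on $\cS_M$
\begin{equation}
\max_{k\le k_0}|u_0^{(k)}(0)|\ge M^{-C}|Q(z)|\,|u(0)| .
\label{eq:Q}
\end{equation}

\emph{Step 2: a rough bound.} Let $\Theta(z)=\sup_{u\neq0}\int_0^1\ell^2dt$. We claim that
\begin{equation}
\langle\Theta\rangle\le C\ln^2M .
\label{eq:Theta}
\end{equation}
For complex amplitudes of size $O(\sqrt M)$, the vector field is $O(M^{3/2})$ and its Jacobian is $O(M)$. Hence $u_0(t)/|u(0)|$ is holomorphic and bounded by $C$ for $|t|\le12t_*$, where $t_*=c/M$. By Eq.~(\ref{eq:Q}) and Cauchy's estimate, its modulus is at least $M^{-C}|Q|$ at some point with $|t|\le t_*$.

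Apply the minimum modulus theorem around that point, with $\varrho=2t_*$. Setting $n_*=\ln M+|\ln|Q||$, we get $\ell\le Cn_*(1+\ln(1/\xi))$ on $[0,t_*]$, outside a set of length $C\xi t_*$. So the mean of $\ell^2$ over this interval is at most $Cn_*^2$.

The set $\cS_M$ has volume at least $c$ and lies in a ball of radius $2\sqrt M$. The Remez inequality gives $\mu_M(|Q|\le s)\le M^Cs^{c}$, and $|Q|\le M^C$. Therefore $\langle n_*^2\rangle\le C\ln^2M$. Covering $[0,1]$ with intervals of length $t_*$ and using the invariance of $\mu_M$ proves Eq.~(\ref{eq:Theta}).

\emph{Step 3: small projections are rare.} Fix $0<\eta'<1/2$, and call $t\in[0,1]$ exceptional if $|u_0|\le M^{-1-\eta'}|u|$. Let $\beta(z)$ be the supremum over $u$ of the length of the exceptional set. We claim that $\langle\beta\rangle\to0$.

Suppose that an exceptional time exists, and normalize $|u|=1$ at that time. There $\delta I=O(M^{-1/2})$ and $\delta\theta=O(M^{-3/2})$. By Proposition~\ref{p:nf}, the same bounds hold for $\delta J$ and $\delta\vartheta$, and $|\delta y|=1+o(1)$. By Eqs.~(\ref{eq:tannf})--(\ref{eq:u0}), on the whole of $[0,1]$,
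\[
\delta\vartheta=O(M^{-1/2}),\qquad|u|+\|u\|\le C,\qquad\delta w=\delta w^0+O(M^{-1/2}).
\]
Here $\delta w^0$ is the output of problem (i) for the background $z_\pm(0)$ and an initial vector of norm between $c$ and $C$.

Multiply Eq.~(\ref{eq:u0}) by $2Je^{-i\vartheta}$ and take the real part. At every exceptional time,
\[
\left|\sqrt J\,\delta J-\Rea\left(e^{i\vartheta}\,\overline{\delta w}\right)\right|\le CM^{-\eta'} .
\]
The first term is constant up to $O(e^{-cM})$. The angle $\vartheta$ turns at the rate $2J+o(1)$, and during one turn $\delta w$ changes by $O(1/M)$. For any constant $x$, the fraction of angles $\alpha$ with $|x-|\delta w|\cos\alpha|\le s$ is at most $C\sqrt{s/|\delta w|}$. The exceptional set therefore has length at most
\[
CM^{-\eta'/4}+\left|\{t\in[0,1]:|\delta w^0(t)|\le2M^{-\eta'/2}\}\right| .
\]
For almost every background, the last term tends to zero uniformly in the initial vector. Otherwise, by compactness, a nonzero solution would have an output that vanishes on a set of positive length. By analyticity it would vanish identically, contrary to Step 1. The background has a bounded density under $\mu_M$, so dominated convergence gives $\langle\beta\rangle\to0$.

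\emph{Conclusion.} By the Cauchy-Schwarz inequality, every solution satisfies
\[
\int_0^1\ell\,dt\le(2+2\eta')\ln M+\sqrt{\beta\Theta},
\]
and $\langle\sqrt{\beta\Theta}\rangle\le\sqrt{\langle\beta\rangle\langle\Theta\rangle}=o(\ln M)$. Sum over successive unit intervals. The Birkhoff average of $\sqrt{\beta\Theta}$ has the same mean, so by Markov's inequality it is $o(\ln M)$ in probability. Choosing $\eta'<\eta/2$ completes the proof.
\end{proof}

Theorems~\ref{t:slave} and \ref{t:lower} together show that, on typical orbits, all CLVs satisfy
\begin{equation}
-(2+o(1))\ln M\le P\le-\frac{2|\lambda|}{\Lambda}\ln M+C .
\label{eq:both}
\end{equation}
The two sides match under a mild regularity condition. If $G_k$ remains bounded in probability as $M\to\infty$, then $\tau\le G_k$ and Birkhoff's theorem give $f\to1$ in probability. Hence $P/\ln M\to-2$ for all vectors of the first $k$ pairs. This is a plateau common to all fast directions, like the one observed in Ref.~\cite{IP}.

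\section{Discussion and open problems}
\label{sec:disc}

We have obtained the dependence on the breather mass of the two effects reported in Ref.~\cite{IP}. For the covariant vectors, Eq.~(\ref{eq:both}) holds without any hypothesis on the chaotic dynamics, and it rules out an exponentially small projection. The fast vectors do drive the breather site, at order $1/M$ and in the way prescribed by Eq.~(\ref{eq:slave}). This motion leaves the adiabatic invariant unchanged to exponential accuracy, which is why it is compatible with a frozen breather.

The six additional exponents have two different origins. Four are due to the interaction $W$ between the halves, and Theorem~\ref{t:le} bounds them by $\sqrt{W}\sim1/M$. Theorem~\ref{t:exact} shows that this interaction does produce exponents of that size. Only the last pair is tied to the exponentially small remainder $R$. Both $G_k$ and $\tau$ can be computed from the CLVs, so these statements can be tested with existing algorithms.

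Three problems remain. The first is to bound $G_{N-5}$ for typical orbits, which would make the count of ten unconditional at infinite times. This requires control of nonuniform hyperbolicity in a Hamiltonian system, which we do not have.

The second is the typical size of the four algebraic exponents. On a mixing background $W$ fluctuates around zero. A shear perturbed by white noise of amplitude $\eps$ has an exponent of order $\eps^{2/3}$~\cite{PW}. This suggests $M^{-4/3}$, which we offer only as a conjecture.

The third concerns long chains. The invariant set $\cS_M$ requires the breather to outweigh the whole background, whereas the simulations of Ref.~\cite{IP}, with $N=49$ and $M=20$ or $30$, are only quasi-stationary. Proposition~\ref{p:nf} and Theorem~\ref{t:slave} are uniform in $N$. Extending the other results to a finite lifetime will require a definition of the LEs conditioned on the survival of the breather.

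\end{document}
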